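\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Euler numbers of Hilbert schemes and chains of submodules]
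{Euler numbers of Hilbert schemes of points on simple surface
singularities and chains of submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's theorem, conjectured by Gyenge,
N\'emethi and Szendr\H{o}i, which computes the Euler numbers of
$\Hilb^n(\CC^2/\Gamma)$ for a finite subgroup $\Gamma\subset\SL(2)$.
It also yields his theorem that standard modules of quantum loop
algebras have quantum dimension $1$ at $\exp(\pi\sqrt{-1}/(h+1))$,
where $h$ is the Coxeter number. The proof counts chains of submodules
of a finite dimensional module. It is the same for all Dynkin types and
needs no computer calculation.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a new proof of the formula for the Euler numbers of
$\Hilb^n(\CC^2/\Gamma)$, where $\Gamma\subset\SL(2)$ is a nontrivial
finite subgroup. Type $A$ was first treated by Dijkgraaf and
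Su\l kowski \cite{DS} and by Toda \cite{To}. Gyenge, N\'emethi and
Szendr\H{o}i conjectured the general formula and proved it in types $A$
and $D$ \cite{GNS1,GNS2}. Nakajima \cite{Na20} proved it in all types.

Let $\fg$ be the simple Lie algebra attached to $\Gamma$, with simple
roots $\alpha_1,\dots,\alpha_r$ and Coxeter number $h=h^\vee$. Let
$\delta$ be the minimal positive imaginary root of its affinization.
The formula involves the series
\[
  Z=\prod_{m=1}^\infty(1-e^{-m\delta})^{-(r+1)}
  \sum_{\beta\in\ZZ\alpha_1+\dots+\ZZ\alpha_r}
  e^{-\frac{(\beta,\beta)}2\delta-\beta},
\]
which has long been known to count Euler numbers of the smooth
varieties $\Hilb^n(\CC^2)^\Gamma$.

\begin{Theorem}[{\cite[Theorem~1]{Na20}}]\label{thm:1}
Keep $e^{-\delta}$ as a variable in $Z$, and replace each of
$e^{-\alpha_1},\dots,e^{-\alpha_r}$ by $\exp(2\pi\sqrt{-1}/(h+1))$.
The result is
\[
  \sum_{n=0}^\infty\chi(\Hilb^n(\CC^2/\Gamma))\,e^{-n\delta}.
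\]
\end{Theorem}

As in \cite{GNS2,Na20}, we send a $\Gamma$-stable ideal
$I\subset\CC[x,y]$ to its invariant part $I^\Gamma$, and show that
every fiber of this map contributes $1$ after the substitution. In
\cite{Na20} the fibers are found by realizing $\Hilb^n(\CC^2/\Gamma)$
as a quiver variety \cite{CGGS} and taking transversal slices. Their
contributions are then interpreted as quantum dimensions, so that
Theorem~\ref{thm:1} is reduced to the next statement.

\begin{Theorem}[{\cite[Theorem~2]{Na20}}]\label{thm:2}
Every standard module of the quantum loop algebra
$\mathbf U_q(\mathbf L\fg)$ has quantum dimension $1$ at
$\zeta=\exp(\pi\sqrt{-1}/(h+1))$.
\end{Theorem}

This is a case of a conjecture of Kuniba \cite{Ku}. In \cite{Na20} it
is checked for one Dynkin diagram and one vertex at a time. In type $E$
the check uses computer-generated decompositions into irreducible
$\fg$-modules. We know of no other proof in the literature; the
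generalization of Theorem~\ref{thm:1} in \cite{BGS} quotes
Theorem~\ref{thm:2}.

We argue as follows. A fiber is the variety of all submodules $N$ of a
finite dimensional module $P$. Instead of single submodules we count
chains $N^1\subset\dots\subset N^m$, with weights. This gives Laurent
polynomials $Q_0=1,Q_1,Q_2,\dots$, and we have to specialize $Q_1$.
\begin{itemize}
\item We have $Q_m=\sum_\mu C_\mu e^{m\mu}$ for rational functions
  $C_\mu$. This defines $Q_m$ for $m<0$ as well, and then $Q_m$ counts
  filtrations of $P$ with semisimple layers.
\item Weyl group symmetry confines the poles of the $C_\mu$ to the
  hypersurfaces $e^\alpha=1$, where $\alpha$ is a root. So at a root of
  unity of order $p\ge h$ the sequence $Q_m$ has period $p$, up to a
  factor independent of $p$.
\item Exactly one filtration contributes to $Q_{-h}$, and hence
  $Q_{-h}$ is a constant.
\end{itemize}
Periodicity for $p=h+1$ takes us from $Q_1$ to $Q_{-h}$. Periodicity
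for $p=h$ takes us from $Q_{-h}$ to $Q_0=1$.

Besides the known meaning of $Z$, the proof of Theorem~\ref{thm:1} uses
only the textbook facts listed in \S\ref{ss:notation}. Quiver varieties
and quantum loop algebras appear only in \S\ref{ss:standard}, where we
translate the result into Theorem~\ref{thm:2}.

Several of the ideas have precedents. The $Q_m$ are modelled on
characters of Kirillov--Reshetikhin modules, for which Hernandez and
Leclerc \cite{HL} gave formulas in terms of submodules. The work
closest to our argument is that of Lee \cite{Le1,Le2}. He explained the
periodicity of these characters at roots of unity by linear recurrences
with simple characteristic roots, and he also considered negative $m$.
His recurrences are derived from explicit decompositions, and leave out
some vertices of $E_7$ and $E_8$. The position of the poles was
suggested by the expression of these characters as generalized minors
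\cite{FrL}; see also \cite{Bi}. The passage to negative $m$ imitates
reciprocity for the zeta polynomial of a poset \cite[\S3.12]{St}.
Varying a module at a single vertex is a standard device for quiver
varieties \cite{Na98}. One could also approach Theorem~\ref{thm:2}
through the identification of standard modules with Demazure modules
\cite{FoL}, but that is itself a substantial theorem. We use no result
from the works named in this paragraph.

In \S\ref{sec:1} we describe the fibers and reduce Theorem~\ref{thm:1}
to an identity for the $Q_m$, Theorem~\ref{thm:3}. In \S\ref{sec:2} we
prove that identity and deduce Theorem~\ref{thm:2}.

\section{Euler numbers of Hilbert schemes}\label{sec:1}

\subsection{Notation and known facts}\label{ss:notation}

Put $R=\CC[x,y]$, $\fm=(x,y)$ and $V=\CC x\oplus\CC y$. Let
$\rho_0,\dots,\rho_r$ be the irreducible representations of $\Gamma$,
where $\rho_0$ is trivial. For a finite dimensional representation $E$
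we write
\[
  E_i=\Hom_\Gamma(\rho_i,E),\qquad
  [E]=\sum_{i=0}^r(\dim E_i)\,\alpha_i .
\]
Let $a_{ij}=\dim(V\otimes\rho_j)_i$. By the McKay correspondence,
$(\alpha_i,\alpha_j)=2\delta_{ij}-a_{ij}$ is the affine Cartan matrix
of $\fg$. In particular $a_{ii}=0$, and
$\delta=\sum(\dim\rho_i)\alpha_i$ is orthogonal to every $\alpha_i$.

From now on roots, weights, the fundamental weights
$\Lambda_1,\dots,\Lambda_r$ and the Weyl group
$W=\langle s_1,\dots,s_r\rangle$ are those of $\fg$. For a weight
$\mu=\sum_{i\ne0}c_i\alpha_i$ we put $\hgt\mu=\sum c_i$, and we write
$\mu\ge0$ if all $c_i$ are nonnegative integers. We need two properties
of $h$ (see \cite[\S\S3.17--3.20]{Hu}):
\begin{itemize}
\item[(H1)] Every positive root $\alpha$ satisfies
  $1\le\hgt\alpha\le h-1$.
\item[(H2)] The symmetric matrix $(a_{ij})_{i,j\ne0}$ has an
  eigenvector with positive entries and eigenvalue $2\cos(\pi/h)$.
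\end{itemize}

For a constructible function $f$ on a complex variety we write
$\int f=\sum_c\chi(f^{-1}(c))\,c$. Integration along the fibers of a
morphism preserves constructibility and satisfies Fubini's theorem. A
variety with a torus action has the same Euler number as its fixed
point set.

Finally, let $\Hilb^{\bv}$ be the variety of $\Gamma$-stable ideals
$I\subset R$ with $[R/I]=\bv$. We have
\begin{equation}\label{eq:Z}
  \sum_{\bv}\chi(\Hilb^{\bv})\,e^{-\bv}=Z .
\end{equation}
See \cite{Na02} and \cite[Theorem~1.3]{GNS2}. This formula predates the
conjecture, and is also the starting point of \cite{Na20}.

\subsection{Modules without invariants}\label{ss:P}

By a \emph{module} we mean a finitely generated $R$-module with a
compatible action of $\Gamma$. Submodules are always $\Gamma$-stable.
We put $\soc M=\{v\in M\mid\fm v=0\}$.

A module $M$ with $M^\Gamma=0$ is killed by a power of $\fm$, and so is
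finite dimensional. Indeed, every orbit in $\CC^2\setminus\{0\}$ is
free. The restriction of $M$ to such an orbit is a multiple of the
regular representation. It is also a quotient of $M$, so it has no
invariants and must vanish.

\begin{Lemma}\label{lem:koszul}
Let $U$ be a finite dimensional representation of $\Gamma$. Let
$L\subset R\otimes U$ be a submodule of finite codimension, with
quotient $E$. Then
\[
  (1-tV+t^2)\,E=U-L/\fm L+t^2\soc E
\]
holds at $t=1$ in the representation ring of $\Gamma$. If $L$ is
graded, it holds for graded representations, where $t$ records the
degree and $U$ has degree $0$.
\end{Lemma}

\begin{proof}
The groups $\Tor_k=\Tor^R_k(E,R/\fm)$ are the homology of the Koszul
complex $\bigwedge^2V\otimes E\to V\otimes E\to E$, and $\bigwedge^2V$
is a trivial representation. So the left hand side is
$\Tor_0-\Tor_1+\Tor_2$, and $\Tor_2=t^2\soc E$. Now use the exact
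sequence $0\to\Tor_1\to L/\fm L\to U\to\Tor_0\to0$.
\end{proof}

Given $U$, we define
\[
  P=(R\otimes U)\big/R\cdot(R\otimes U)^\Gamma,\qquad
  \lambda=\sum_{i\ne0}(\dim U_i)\,\Lambda_i .
\]
Thus $P$ is the largest quotient of $R\otimes U$ without invariants.
Its submodules, of all dimensions, form a projective variety $\Gr(P)$.
The \emph{weight} of $N\in\Gr(P)$ is
\[
  \wt N=\lambda-[P/N].
\]
If $L\subset R\otimes U$ is the preimage of $N$, the kernel of the
surjection $L/\fm L\to N/\fm N$ is spanned by invariants. So the
multiplicity of $\rho_i$ in Lemma~\ref{lem:koszul} gives
\begin{equation}\label{eq:wt}
  (\wt N,\alpha_i)=\dim(N/\fm N)_i-\dim\bigl(\soc(P/N)\bigr)_i
  \qquad(i\ne0).
\end{equation}

Put $Q_0=1$, and for $m\ge1$ put
\begin{equation}\label{eq:Q}
  Q_m=\int_{N^1\subset\dots\subset N^m\subset P}
  e^{\wt N^1+\dots+\wt N^m}.
\end{equation}
The inclusions need not be strict. This is an element of the group
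algebra $A$ of the weight lattice over $\CC$. For a positive integer
$p$ define a homomorphism
\[
  \ev_p\colon A\to\CC,\qquad
  e^\mu\mapsto\exp\bigl(-2\pi\sqrt{-1}\,\hgt(\mu)/p\bigr).
\]
The substitution in Theorem~\ref{thm:1} is $\ev_{h+1}$. In
\S\ref{sec:2} we prove the following.

\begin{Theorem}\label{thm:3}
For every $U$ and every $k\ge0$ we have $\ev_{h+k}(Q_k)=1$.
\end{Theorem}

\subsection{Fibers}

\begin{Proposition}\label{prop:fiber}
Let $J\subset R^\Gamma$ be an ideal of codimension $n$. For a suitable
$U$, the $\Gamma$-stable ideals $I\subset R$ with $I^\Gamma=J$ are
parametrized by $N\in\Gr(P)$, in such a way that $n\delta-[R/I]=\wt N$.
\end{Proposition}

\begin{proof}
Averaging over $\Gamma$ shows that $(RJ)^\Gamma=J$, and that the sum
$K$ of all the ideals in question satisfies $K^\Gamma=J$. So these
ideals are the $\Gamma$-stable ideals between $RJ$ and $K$. They
correspond to the submodules of $M=K/RJ$, and $M^\Gamma=0$.

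Let $U\subset K$ be a $\Gamma$-stable complement of $\fm K$. By the
maximality of $K$ we have $(\soc(R/K))_i=0$ for $i\ne0$. Hence
Lemma~\ref{lem:koszul}, applied to $K\subset R=R\otimes\rho_0$, gives
$-([R/K],\alpha_i)=\dim U_i$ for $i\ne0$. As $n\delta-[R/K]$ does not
involve $\alpha_0$, this says that
\[
  n\delta-[R/K]=\lambda .
\]

It remains to show that the natural map $P\to M$ is bijective. It is
onto, since $\fm$ is nilpotent on $M$. Its kernel $N$ has weight
$\lambda-[M]=n\delta-[R/RJ]$. For $i\ne0$ we compute $(\wt N,\alpha_i)$
once by \eqref{eq:wt}, and once by Lemma~\ref{lem:koszul} for
$RJ\subset R$. As $RJ$ is generated by invariants, we get
\[
  \dim(N/\fm N)_i-\dim(\soc M)_i=-\dim\bigl(\soc(R/RJ)\bigr)_i .
\]
Since $M\subset R/RJ$, it follows that $(N/\fm N)_i=0$. This holds for
$i=0$ too, because $P^\Gamma=0$. Thus $N=\fm N$, and $N=0$.
\end{proof}

\subsection{Euler numbers}

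We deduce Theorem~\ref{thm:1} from the case $k=1$ of
Theorem~\ref{thm:3}. Taking invariants preserves flat families, so
$I\mapsto I^\Gamma$ is a morphism
\[
  \bigsqcup_{\bv_0=n}\Hilb^{\bv}\longrightarrow\Hilb^n(\CC^2/\Gamma),
\]
where $\bv_0$ is the coefficient of $\alpha_0$ in $\bv$. Only finitely
many of these $\Hilb^{\bv}$ are nonempty: if $g$ elements generate $R$
as an $R^\Gamma$-module, then $\dim R/I\le gn$. We integrate
$e^{n\delta-\bv}$ along the fibers. By Proposition~\ref{prop:fiber}
each fiber gives $Q_1$ for some $U$, and $\ev_{h+1}(Q_1)=1$. Therefore
\[
  \ev_{h+1}\Bigl(\sum_{\bv_0=n}\chi(\Hilb^{\bv})\,e^{n\delta-\bv}\Bigr)
  =\chi(\Hilb^n(\CC^2/\Gamma)).
\]
By \eqref{eq:Z} the sum on the left is the coefficient of
$e^{-n\delta}$ in $Z$. This is Theorem~\ref{thm:1}.

\section{Chains of submodules and quantum dimensions}\label{sec:2}

We fix $U$, and with it $P$ and $\lambda$.

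\subsection{Chains of negative length}

Let $\KK$ be the fraction field of $A$. On $\KK$-valued constructible
functions on $\Gr(P)$ consider the operator
\[
  (Tf)(N)=e^{\wt N}\int_{N'\subset N}f(N').
\]
Let $f_0$ be the characteristic function of the point $N=0$. For
$m\ge0$, \eqref{eq:Q} reads
\begin{equation}\label{eq:QT}
  Q_m=e^{-\lambda}\,(T^{m+1}f_0)(P).
\end{equation}

List the distinct weights of submodules as $\mu_1,\dots,\mu_d$, in
order of nondecreasing height. The weight of a proper submodule of $N$
has smaller height than $\wt N$. So if $f$ is supported on submodules
of weights $\mu_k,\dots,\mu_d$, then $(T-e^{\mu_k})f$ is supported on
those of weights $\mu_{k+1},\dots,\mu_d$. Hence
$\prod_k(T-e^{\mu_k})=0$, and $T$ is diagonalizable and invertible. We
use \eqref{eq:QT} to define $Q_m$ for all $m\in\ZZ$. Decomposing $f_0$
into eigenvectors, we obtain
\begin{equation}\label{eq:C}
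  Q_m=\sum_\mu C_\mu\,e^{m\mu}\qquad(m\in\ZZ).
\end{equation}
Here $C_\mu\in\KK$ does not depend on $m$, and is zero unless $\mu$ is
the weight of a submodule.

We claim that the inverse of $T$ is
\[
  (Sf)(N)=\int_{\fm N\subset N'\subset N}
  (-1)^{\hgt[N/N']}\,e^{-\wt N'}f(N').
\]
Indeed, by Fubini's theorem,
\[
  (STf)(N)=\int_{N''\subset N}f(N'')
  \int_{\fm N+N''\subset N'\subset N}(-1)^{\hgt[N/N']}.
\]
The inner integral runs over all subrepresentations of
$E=N/(\fm N+N'')$. Euler numbers of Grassmannians are binomial
coefficients, so it equals $\prod_i(1-1)^{\dim E_i}$. This is $1$ if
$E=0$, that is, if $N''=N$, and it is $0$ otherwise. Thus $STf=f$.

Let us call a sequence of submodules
$P=N^0\supset N^1\supset\dots\supset N^{h-1}=0$ a \emph{Loewy chain} if
$\fm N^k\subset N^{k+1}$ for $0\le k<h-1$. Applying $S$ to $f_0$
exactly $h-1$ times, we find
\begin{equation}\label{eq:neg}
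  Q_{-h}=(-1)^{\hgt[P]}\int_{\text{Loewy chains}}
  e^{-\wt N^0-\dots-\wt N^{h-1}}.
\end{equation}

\begin{Example}
In type $A_r$ take $U=\rho_1$. There are $h=r+1$ submodules, and they
are totally ordered. Let $x_1,\dots,x_h$ be the exponentials of their
weights, so that $x_1\cdots x_h=1$. Then $Q_m$ is the complete
symmetric polynomial of degree $m$, and \eqref{eq:C} is the familiar
formula $Q_m=\sum_jx_j^m\prod_{k\ne j}(1-x_k/x_j)^{-1}$. The
denominators come from roots, and $Q_{-h}=(-1)^r$ is a constant. We now
show that these two features persist in general.
\end{Example}

\subsection{Varying one isotypic component}

\begin{Lemma}\label{lem:one}
Fix $i\ne0$ and put $\alpha=\alpha_i$.
\begin{enumerate}
\item $Q_m$ is $s_i$-invariant for every $m\ge0$.
\item The series $\sum_{m\ge0}Q_mz^m$ is a finite linear combination,
  with coefficients in $\ZZ[e^\alpha,(1-e^\alpha)^{-1}]$, of products
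  \[
    \prod_{k=1}^l\frac{ze^{\nu_k}}{1-ze^{\nu_k}}\qquad(l\ge0).
  \]
  Here the $\nu_k$ are weights such that $\nu_k-\nu_j\ge0$ and
  $\nu_k-\nu_j\notin\ZZ\alpha$ for $j<k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The \emph{truncation} $Y$ of a submodule $N$ is the sum of its isotypic
components of types other than $\rho_i$. It determines two subspaces of
$P_i$, both increasing with $Y$:
\[
  Y_-=(V\cdot Y)_i,\qquad
  Y_+=\{\phi\in P_i\mid V\cdot\phi(\rho_i)\subset Y\}.
\]
Since $a_{ii}=0$, the submodules with truncation $Y$ correspond to the
subspaces $N_i$ with $Y_-\subset N_i\subset Y_+$. For the same reason
$N_i/Y_-=(N/\fm N)_i$ and $Y_+/N_i=(\soc(P/N))_i$. Put
$\wt Y=\lambda-[P/Y]$, so that $\wt N=\wt Y+(\dim N_i)\alpha$. Then
\eqref{eq:wt} becomes
\begin{equation}\label{eq:wtY}
  (\wt Y,\alpha)=-\dim Y_--\dim Y_+ .
\end{equation}

We compute \eqref{eq:Q} by first fixing the truncations of
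$N^1,\dots,N^m$. They form a strict chain
$Y^1\subsetneq\dots\subsetneq Y^l$ in which $Y^k$ is repeated $m_k\ge1$
times, with $\sum m_k=m$. Any two flags in a vector space have a common
adapted basis. So we can choose a basis $B$ of $P_i$ such that every
$Y^k_\pm$ is spanned by a subset of $B$. The diagonal torus acts on the
variety of allowed chains $N^1_i\subset\dots\subset N^m_i$, and its
fixed points are the chains of coordinate subspaces. Such a chain is
determined by the number $n_b$ of its terms that contain $b$, for each
$b\in B$. The only constraints are
\[
  n_b^-\le n_b\le n_b^+,\qquad\text{where}\quad
  n_b^\pm=\sum_{k\,:\,b\in Y^k_\pm}m_k .
\]
Thus, with $\xi=\sum m_k\wt Y^k$, the chains with the given truncations
contribute
\begin{equation}\label{eq:box}
  e^\xi\prod_{b\in B}\ \sum_{n_b=n_b^-}^{n_b^+}e^{n_b\alpha}
  \;=\;e^\xi\prod_{b\in B}
  \frac{e^{n_b^-\alpha}-e^\alpha e^{n_b^+\alpha}}{1-e^\alpha}.
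\end{equation}

By \eqref{eq:wtY} we have $s_i\xi=\xi+\sum_b(n_b^-+n_b^+)\alpha$. So
$s_i$ permutes the terms on the left of \eqref{eq:box}, by
$n_b\mapsto n_b^-+n_b^+-n_b$. This proves (1).

For (2) we expand the right of \eqref{eq:box}, choosing a sign
$\epsilon(b)$ for each $b\in B$. The corresponding term is
$c\,e^{m_1\nu_1+\dots+m_l\nu_l}$, where
\[
  c=\frac{(-e^\alpha)^{\#\{b\,\mid\,\epsilon(b)=+\}}}{(1-e^\alpha)^{\#B}},
  \qquad
  \nu_k=\wt Y^k+\#\{b\mid b\in Y^k_{\epsilon(b)}\}\,\alpha .
\]
Neither $c$ nor the $\nu_k$ depend on $m_1,\dots,m_l$. For $j<k$ the
difference $\nu_k-\nu_j$ is $[Y^k/Y^j]\ne0$ plus a nonnegative multiple
of $\alpha$, so it has the required properties. Multiplying by $z^m$
and summing over $m_1,\dots,m_l\ge1$ gives $c$ times the product in
(2).

It remains to integrate over strict chains of truncations. Their length
is bounded. The sum over $\epsilon$ depends only on the $[Y^k]$, the
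$\dim Y^k_\pm$ and the $\dim(Y^j_-\cap Y^k_+)$. It is therefore a
constructible function of the chain, and its integral is a finite
$\ZZ$-linear combination of its values.
\end{proof}

\subsection{Poles}

\begin{Proposition}\label{prop:poles}
$Q_m$ is $W$-invariant for all $m\in\ZZ$. Each $C_\mu$ lies in the ring
$A'$ obtained from $A$ by inverting $1-e^\alpha$ for all positive roots
$\alpha$.
\end{Proposition}

\begin{proof}
By \eqref{eq:C} we have
$\sum_{m\ge0}Q_mz^m=\sum_\mu C_\mu/(1-ze^\mu)$. So $C_\mu$ is
recovered by multiplying this rational function by $1-ze^\mu$ and
setting $z=e^{-\mu}$. Lemma~\ref{lem:one}(1) now gives
$w(C_\mu)=C_{w\mu}$ for $w\in W$, and the first assertion follows.

In the same way Lemma~\ref{lem:one}(2) shows that $C_\mu$ is a rational
function on the torus with coordinates
$e^{\alpha_1},\dots,e^{\alpha_r}$, and that for each $i\ne0$ it can be
written with a denominator whose factors are of the form
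\begin{equation}\label{eq:den}
  1-e^{\alpha_i}\qquad\text{or}\qquad
  1-e^\beta\quad(\beta\ge0,\ \beta\notin\ZZ\alpha_i).
\end{equation}
Let $\mathcal D$ be the set of irreducible hypersurfaces of the torus
along which some $C_\mu$ has a pole. It is stable under $W$. By
\eqref{eq:den} every member of $\mathcal D$ has the form
$\{e^\gamma=\eta\}$, where $\gamma\ge0$ is primitive in the root
lattice and $\eta$ is a root of unity. Such a hypersurface determines
the primitive vector $\gamma$ up to sign.

We show by induction on $\hgt\gamma$ that $\gamma$ is a root and
$\eta=1$. If $\gamma=\alpha_i$, this follows from \eqref{eq:den} for
that $i$. Suppose that $\gamma$ is not a simple root. As
$(\gamma,\gamma)>0$, there is an $i\neq0$ with $(\gamma,\alpha_i)>0$.
The hypersurface $\{e^{s_i\gamma}=\eta\}$ belongs to $\mathcal D$, so
either $s_i\gamma\ge0$ or $-s_i\gamma\ge0$. But some $\alpha_j$ with
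$j\ne i$ has a positive coefficient in $\gamma$, and $s_i$ does not
change that coefficient. Hence $s_i\gamma\ge0$. Since
$\hgt s_i\gamma<\hgt\gamma$, the induction hypothesis applies to
$s_i\gamma$, and the claim follows.

The coordinate ring of the torus is factorial, so $C_\mu\in A'$.
\end{proof}

Let $p\ge h$. By (H1), $\ev_p$ extends to $A'$. If $C_\mu\ne0$, then
$\hgt(\lambda-\mu)$ is an integer, so $\ev_p(e^{p\mu})$ equals
\[
  \varepsilon=\exp(-2\pi\sqrt{-1}\,\hgt\lambda).
\]
This number depends neither on $\mu$ nor on $p$. Thus \eqref{eq:C}
gives
\begin{equation}\label{eq:period}
  \ev_p(Q_{m+p})=\varepsilon\,\ev_p(Q_m)\qquad(m\in\ZZ,\ p\ge h).
\end{equation}

\subsection{Loewy chains}

The next lemma is a classical property of preprojective algebras
(cf.\ \cite{BBK}). We include a direct proof.

\begin{Lemma}\label{lem:loewy}
$P$ has at most one Loewy chain.
\end{Lemma}

\begin{proof}
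Let $(N^k)$ be a Loewy chain. Then $\fm^kP\subset N^k$, and we shall
prove equality. The module $P$ is graded, and $\fm^kP$ is its part of
degree $\ge k$. As $N^{h-1}=0$, only the degrees $0,\dots,h-2$ occur.

Let $g_i(t)$ and $\sigma_i(t)$ be the graded dimensions of $P_i$ and
$(\soc P)_i$. Lemma~\ref{lem:koszul} gives
\[
  (1+t^2)\,g_i(t)-t\sum_{j\ne0}a_{ij}\,g_j(t)
  =\dim U_i+t^2\sigma_i(t)\qquad(i\ne0).
\]
We pair this with the positive eigenvector $(u_i)$ of (H2), and set
$t=\exp(\pi\sqrt{-1}/h)$. The left hand side vanishes, because
$1+t^2=2t\cos(\pi/h)$. So $\sum u_i\,t^2\sigma_i(t)$ is real. It is a
combination of $t^2,\dots,t^h$ with nonnegative coefficients, and all
these powers except $t^h$ have positive imaginary part. Hence $\soc P$
is concentrated in degree $h-2$.

Let $v\in N^k$ be nonzero, with lowest homogeneous component in degree
$d$. By what we have just shown, $\fm^{h-2-d}v\ne0$. On the other hand
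$\fm^{h-1-k}v=0$. Therefore $d\ge k$, that is, $v\in\fm^kP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $m=-h$ and $p=h+k$ in \eqref{eq:period}:
\begin{equation}\label{eq:last}
  \ev_{h+k}(Q_k)=\varepsilon\,\ev_{h+k}(Q_{-h}).
\end{equation}
For $k=0$ the left hand side is $1$, so $Q_{-h}\ne0$. By \eqref{eq:neg}
and Lemma~\ref{lem:loewy} we have $Q_{-h}=\pm e^\nu$ for some weight
$\nu$. By Proposition~\ref{prop:poles}, $\nu$ is fixed by $W$, so
$\nu=0$. Hence the right hand side of \eqref{eq:last} does not depend
on $k$. It is $1$ for $k=0$, and so for all $k$.
\end{proof}

The proof of Theorem~\ref{thm:1} is now complete.

\subsection{Standard modules}\label{ss:standard}

To obtain Theorem~\ref{thm:2} we only have to recognize $Q_1$ as the
character of a standard module. Let $\Pi$ be the preprojective algebra
of the Dynkin diagram of $\fg$, with vertex idempotents $e_i$. Let
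$\bw=\sum\bw_i\Lambda_i$ be a dominant weight. We use three known
identifications.
\begin{itemize}
\item A standard module of highest weight $\bw$ has character
  $\sum_{\bv}\chi(\mathfrak L(\bv,\bw))\,e^{\bw-\bv}$, whatever its
  spectral parameters. Here $\mathfrak L(\bv,\bw)$ is the lagrangian
  quiver variety \cite[\S\S7, 13]{Na01}.
\item $\mathfrak L(\bv,\bw)$ is homeomorphic to the variety of
  quotients with dimension vector $\bv$ of the projective module
  $\bigoplus_i(\Pi e_i)^{\oplus\bw_i}$. See \cite{Lu}, or \cite{ST} for
  the dual statement about submodules of an injective module.
\item The functor $M\mapsto\bigoplus_iM_i$ is an equivalence from
  $\Gamma$-equivariant $R$-modules to modules over the affine
  preprojective algebra \cite{CBH}. Hence modules without invariants
  correspond to $\Pi$-modules.
\end{itemize}
Take $U=\bigoplus_{i\ne0}\rho_i^{\oplus\bw_i}$, so that $\lambda=\bw$.
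On modules without invariants, $P$ represents the functor
$M\mapsto\Hom_\Gamma(U,M)=\bigoplus_iM_i^{\oplus\bw_i}$. So $P$
corresponds to the projective module above, and the character of the
standard module is $Q_1$. The quantum dimension at
$\zeta=\exp(\pi\sqrt{-1}/(h+1))$ is the value of the character under
$e^\mu\mapsto\zeta^{-2\hgt\mu}$. This is $\ev_{h+1}(Q_1)=1$, which
proves Theorem~\ref{thm:2}.

\begin{thebibliography}{CGGS}

\bibitem[BGS]{BGS}
L.~Bertsch, \'A.~Gyenge and B.~Szendr\H{o}i,
\emph{Euler characteristics of affine ADE Nakajima quiver varieties via
collapsing fibers}, arXiv:2310.14361.

\bibitem[Bi]{Bi}
Y.~Bi, \emph{Generalized minors, $F$-polynomials and $q$-characters of
Kirillov--Reshetikhin modules}, arXiv:2612.26077.

\bibitem[BBK]{BBK}
S.~Brenner, M.~C.~R.~Butler and A.~D.~King,
\emph{Periodic algebras which are almost Koszul},
Algebr. Represent. Theory \textbf{5} (2002), 331--367.

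\bibitem[CGGS]{CGGS}
A.~Craw, S.~Gammelgaard, \'A.~Gyenge and B.~Szendr\H{o}i,
\emph{Punctual Hilbert schemes for Kleinian singularities as quiver
varieties}, arXiv:1910.13420.

\bibitem[CBH]{CBH}
W.~Crawley-Boevey and M.~P.~Holland,
\emph{Noncommutative deformations of Kleinian singularities},
Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem[DS]{DS}
R.~Dijkgraaf and P.~Su\l kowski,
\emph{Instantons on ALE spaces and orbifold partitions},
J. High Energy Phys. (2008), no.~3, 013.

\bibitem[FoL]{FoL}
G.~Fourier and P.~Littelmann,
\emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion
products and limit constructions},
Adv. Math. \textbf{211} (2007), 566--593.

\bibitem[FrL]{FrL}
L.~Francone and B.~Leclerc,
\emph{Cluster structures on schemes of bands}, preprint, 2025.

\bibitem[GNS1]{GNS1}
\'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i,
\emph{Euler characteristics of Hilbert schemes of points on surfaces
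with simple singularities},
Int. Math. Res. Not. (2017), 4152--4159; arXiv:1512.06844.

\bibitem[GNS2]{GNS2}
\'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i,
\emph{Euler characteristics of Hilbert schemes of points on simple
surface singularities},
Eur. J. Math. \textbf{4} (2018), 439--524; arXiv:1512.06848.

\bibitem[HL]{HL}
D.~Hernandez and B.~Leclerc,
\emph{A cluster algebra approach to $q$-characters of
Kirillov--Reshetikhin modules},
J. Eur. Math. Soc. \textbf{18} (2016), 1113--1159.

\bibitem[Hu]{Hu}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge Univ. Press, 1990.

\bibitem[Ku]{Ku}
A.~Kuniba, \emph{Thermodynamics of the $U_q(X_r^{(1)})$ Bethe ansatz
system with $q$ a root of unity},
Nuclear Phys. B \textbf{389} (1993), 209--244.

\bibitem[Le1]{Le1}
C.-h.~Lee, \emph{Positivity and periodicity of $Q$-systems in the WZW
fusion ring}, arXiv:1302.1467.

\bibitem[Le2]{Le2}
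C.-h.~Lee, \emph{Linear recurrence relations in $Q$-systems via lattice
points in polyhedra}, arXiv:1602.02347.

\bibitem[Lu]{Lu}
G.~Lusztig, \emph{On quiver varieties},
Adv. Math. \textbf{136} (1998), 141--182.

\bibitem[Na98]{Na98}
H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras},
Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem[Na01]{Na01}
H.~Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras},
J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem[Na02]{Na02}
H.~Nakajima, \emph{Geometric construction of representations of affine
algebras}, Proc. Int. Congress of Mathematicians (Beijing, 2002),
Vol.~I, 423--438.

\bibitem[Na20]{Na20}
H.~Nakajima, \emph{Euler numbers of Hilbert schemes of points on simple
surface singularities and quantum dimensions of standard modules of
quantum affine algebras}, arXiv:2001.03834.

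\bibitem[ST]{ST}
A.~Savage and P.~Tingley,
\emph{Quiver grassmannians, quiver varieties and the preprojective
algebra}, Pacific J. Math. \textbf{251} (2011), 393--429.

\bibitem[St]{St}
R.~P.~Stanley, \emph{Enumerative combinatorics}, Vol.~1, 2nd ed.,
Cambridge Univ. Press, 2012.

\bibitem[To]{To}
Y.~Toda, \emph{S-duality for surfaces with $A_n$-type singularities},
Math. Ann. \textbf{363} (2015), 679--699.

\end{thebibliography}

\end{document}
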